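\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{setup}[theorem]{Setup}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\emp}{\varnothing}
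\newcommand{\lora}{\longrightarrow}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HH}{HH}

\begin{document}
\title{Discrete cluster categories of arbitrary Calabi--Yau dimension\\ and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $w\neq 1$ we construct $w$-Calabi--Yau discrete cluster categories of type $A$ with any number of accumulation points. They include the categories of Igusa--Todorov ($w=2$) and Franchini ($w=-1$). We then prove a converse: we classify all connected algebraic Calabi--Yau categories which have infinitely many indecomposable objects up to shift and at most one-dimensional Hom-spaces between them. These categories have unique dg enhancements.
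\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small
\tableofcontents}

\section{Introduction}

A $\Hom$-finite triangulated category over a field $\K$ is $w$-Calabi--Yau ($w$-CY) when the $w$-th power of its shift functor $\Sigma$ is a Serre functor. Positive values of $w$ are the setting of cluster-tilting theory, and negative values that of simple-minded systems. On both sides the basic examples are of type $A$, where indecomposable objects are arcs and morphisms can be read off from a picture.

The infinite discrete examples have two parameters: the CY dimension $w$, and the number $m$ of accumulation points of the $\infty$-gon $\Zc_m$ in which the arcs are drawn. For $m=1$ there are the Holm--J{\o}rgensen categories $\T_w$ of \cite{HJ1,HJ2,HJY}. For $w=2$ there are the Igusa--Todorov categories $\C_m$ of \cite{IT}, a paper which also obtains higher cluster categories of type $A_\infty$ from cyclic posets. Franchini \cite{F} treated $w=-1$ by stabilising a category $\mathrm{rep}(\Zc_m,\kappa)$ of Nakayama representations of the circle. The main theorem of \cite{F} says that the result is a Krull--Schmidt $(-1)$-CY category with an arc model and at most one-dimensional $\Hom$-spaces between indecomposables, and that it is $\T_{-1}$ when $m=1$. The construction of versions of lower CY dimension is left open there.

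Our aim is to construct the missing categories and to determine all categories with these properties. We call a Krull--Schmidt triangulated category \emph{thin} if the $\Hom$-spaces between its indecomposable objects have dimension at most one. This is hom bound one in the terminology of \cite{BPP}.

\begin{introtheorem}[{Theorem \ref{thm existence}, Propositions \ref{prop model} and \ref{prop AR quiver}, Corollary \ref{cor comparison}}]\label{intro 1}
For all integers $w\neq 1$ and $m\geq 1$ there is an algebraic Krull--Schmidt $w$-CY triangulated category $\C_{w,m}$ whose indecomposable objects are the $w$-admissible arcs of $\Zc_m$. Its $\Hom$-spaces and almost split triangles are given by explicit rules on arcs, and it is thin if $w\neq 0$. There are triangle equivalences
\[
\C_{-1,m}\simeq\underline{\mathrm{rep}}(\Zc_m,\kappa),\qquad \C_{2,m}\simeq\C_m,\qquad \C_{w,1}\simeq\T_w.
\]
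\end{introtheorem}

The construction works for any $\infty$-gon $\Zc$, with no restriction on its cardinality or on its accumulation points. It also has twisted versions $\C_w^{k,j}(\Zc)$, in which one divides by a $k$-th root of $\tau^{-1}\Sigma^{w-1}$; the categories $\C_{w,m}$ are the case $k=1$. Our main result is that there are no further examples.

\begin{introtheorem}[{Theorems \ref{thm existence} and \ref{thm CY classification}, Corollary \ref{cor recognition}}]\label{intro 2}
Consider the connected thin algebraic $w$-CY categories with infinitely many indecomposable objects up to shift. There are none if $w\in\{0,1\}$. Otherwise they are, up to triangle equivalence and without repetition, the categories $\C_w^{k,j}(\Zc)$, where $\Zc$ runs through the isomorphism classes of $\infty$-gons and
\[
1\leq k\leq |w-1|,\quad j\in\{0,1\},\quad \tfrac12(w-1-jk)\text{ is an integer coprime to }k,\quad (-1)^{jw}=1\text{ in }\K.
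\]
Among them, $\C_{w,m}$ is determined by the shape of its AR quiver.
\end{introtheorem}

For $w=2$ the list has one entry for each $\infty$-gon, which gives an intrinsic characterisation of the Igusa--Todorov categories. For $w=-1$ it has exactly two, so Franchini's categories have exactly one companion family.

We deduce Theorem \ref{intro 2} from a statement which needs only Serre duality. To an $\infty$-gon $\Zc$ we attach a category $\D(\Zc)$ of graded arcs. A group of symmetries of the graded arcs is \emph{separating} if each non-trivial element moves every $\Hom$-hammock off itself. Such a group turns out to be cyclic.

\begin{introtheorem}[{Theorems \ref{thm orbit} and \ref{thm classification}}]\label{intro 3}
The connected thin algebraic triangulated categories with a Serre functor and infinitely many indecomposable objects up to shift are exactly the orbit categories $\D(\Zc)/G$, with $\Zc$ an $\infty$-gon and $G$ separating. Such a category determines $(\Zc,G)$ up to isomorphism, and has a unique dg enhancement.
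\end{introtheorem}

Existence is the easier half of these results, and it builds on known constructions. The category $\D(\Zc)$ is a graded form of the matrix factorisation categories of \cite{IT} and \cite{DK}, see also \cite{Dy}. Orbit categories are formed as in \cite{BMRRT,K1}; for $w=2$ this was done for linearly ordered sets in \cite{SvR}. The closest predecessor of the classification is the work of Xiao--Zhu \cite{XZ} and Amiot \cite{Am} on locally finite categories, with uniqueness of enhancements for finite categories due to Muro \cite{Mu}. From \cite{Am,KR} we take the plan of constructing a covering, in the spirit of Riedtmann \cite{Ri}, and descending it to a dg orbit category. Other recognition theorems start from a spherical generator \cite{KYZ}, a cluster-tilting object \cite{KR}, or a finite simple-minded system \cite{Fu}. We are given no such object, and the AR quiver does not control the morphisms, since there are morphisms between different components. The main new step, in Section \ref{sec thin}, is to recover the two endpoints of an arc from thinness and Serre duality alone.

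\section{Background}

The field $\K$ is arbitrary and $D=\Hom_\K(-,\K)$. Categories and functors are $\K$-linear, and categories other than module categories are essentially small. For a Krull--Schmidt triangulated category $\T$ we write $\ind\T$ for the set of isoclasses of indecomposable objects and $\hom(a,b)=\dim\Hom(a,b)$. The \emph{hammock} of $a\in\ind\T$ is
\[
H(a)=\{b\in\ind\T\mid \Hom(a,b)\neq 0\}.
\]
We call $\T$ \emph{connected} if any two indecomposables are linked by a chain of shifts and non-zero morphisms between indecomposables. As in \cite{F}, $w$-CY means that $\Hom(a,b)\cong D\Hom(b,\Sigma^w a)$ naturally in $a$ and $b$.

\subsection{Almost split triangles}

Let $\T$ be thin. Then $\End(a)=\K$ for $a\in\ind\T$, so \emph{a non-invertible endomorphism of an indecomposable object is zero}. We use this constantly.

\begin{lemma}\label{lem components}
Let $a\xrightarrow{f}b\xrightarrow{g}\bigoplus_i c_i\xrightarrow{h}\Sigma a$ be a triangle with $a$, $b$, $c_i$ indecomposable and $f\neq0$. Then all components $g_i$ and $h_i$ are non-zero and non-invertible.
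\end{lemma}
\begin{proof}
If $g_i$ or $h_i$ is invertible, then $g$ is a split monomorphism or $h$ is a split epimorphism, so $f=0$. If $g_i=0$, the projection onto $c_i$ factors through $h$, so $h_i$ is invertible. The case $h_i=0$ is dual.
\end{proof}

Suppose that $\T$ has a Serre functor $\Se$. It is a triangle functor by \cite{BK}, and we put $\tau=\Se\Sigma^{-1}$. By \cite[Section I.2]{RV}, each $b\in\ind\T$ has an almost split triangle
\[
\tau b\lora E(b)\lora b\xrightarrow{\ \omega_b\ }\Se b.
\]
The components of its first two maps are the irreducible morphisms from $\tau b$ to an indecomposable, and from an indecomposable to $b$; see \cite[I.4]{H}. The composite of $\omega_b$, on either side, with a non-invertible morphism between indecomposables is zero. Applying $\Hom(-,x)$ for $x\in\ind\T$ gives
\begin{equation}\label{eq mesh}
\hom(\tau b,x)+\hom(b,x)=\hom(E(b),x)+\delta_{x,\tau b}+\delta_{x,\Se b}.
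\end{equation}
Taking $x=b$ shows that $E(b)$ has at most two indecomposable summands. We call $b$ a \emph{mouth object} if $E(b)$ is indecomposable. The mouth objects are permuted by $\Sigma$ and $\Se$.

\subsection{Dg categories}

We refer to \cite{K2} for dg categories, and write $\per\A$ for the perfect derived category of $\A$. A triangulated category is \emph{algebraic} if it is triangle equivalent to $H^0\B$ for a pretriangulated dg category $\B$, called an \emph{enhancement}. Stable categories of Frobenius categories are algebraic. Uniqueness of enhancements is meant up to quasi-equivalence.

A \emph{quasi-functor} $\A\to\B$ is a dg functor from $\A$ to dg $\B$-modules whose values are quasi-isomorphic to representable modules. Isomorphisms of quasi-functors are taken in the derived category of bimodules. We use two standard facts.
\begin{itemize}
\item If $\B$ is pretriangulated with $H^0\B$ idempotent complete, then a quasi-functor $\A\to\B$ induces a triangle functor $\per\A\to H^0\B$. Restriction along a Morita equivalence $\A'\to\A$ is bijective on isoclasses of quasi-functors to $\B$. See \cite[Section 4]{K2}.
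\item Isoclasses of quasi-functors correspond bijectively, and compatibly with $H^0$, to isoclasses of strictly unital $A_\infty$-functors \cite{T,COS}. A closed transformation of $A_\infty$-functors is an isomorphism if it induces one on $H^0$; see \cite[Chapter I]{Se}.
\end{itemize}

For a linearly ordered set $J$, let $\K J$ be its linearisation as a category.

\begin{lemma}\label{lem lifting}
Let $\B$ be a dg category with all $H^n\B(x,y)$ finite dimensional. Every functor $F\colon\K J\to H^0\B$ is induced by a quasi-functor $\K J\to\B$, whose isoclass depends only on that of $F$.
\end{lemma}
\begin{proof}
Let $M$ be a $\K J$-bimodule with finite dimensional values. Its normalised Hochschild complex has terms $\prod_{x_0<\dots<x_n}M(x_0,x_n)$. It is the dual of a complex with terms $\bigoplus DM(x_0,x_n)$, which is the directed union of the analogous complexes for the finite subsets $J'\subseteq J$. These have no homology in degrees $n\geq2$, because $\K J'$ is the path category of a quiver. Hence $\HH^n(\K J,M)=0$ for $n\geq 2$.

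The rest is the usual obstruction argument. An $A_\infty$-functor lifting $F$ is a family $\alpha=(\alpha_n)_{n\geq1}$, with $\alpha_n(x_0<\dots<x_n)\in\B^{1-n}(Fx_0,Fx_n)$, for which $R=(\dd+\delta)\alpha+\alpha\cup\alpha$ vanishes. Here $\dd$ comes from $\B$ and $\delta$ is the signed sum of omissions of inner vertices. Since $F$ is a functor, we can choose $\alpha_1,\alpha_2$ with $R_1=R_2=0$. Suppose that $R_i=0$ for $i<n$, where $n\geq3$, and put $\delta'=\delta+[\alpha_1,-]$. The identity $(\dd+\delta)R+[\alpha,R]=0$ gives $\dd R_n=0$ and $\delta'R_n=-\dd R_{n+1}$. So $R_n$ defines a Hochschild $n$-cocycle with values in $H^{2-n}\B(F-,F-)$, and therefore $R_n=\delta'\beta_{n-1}+\dd\beta_n$ with $\dd\beta_{n-1}=0$. Replacing $\alpha$ by $\alpha-\beta_{n-1}-\beta_n$ gives $R_i=0$ for $i\leq n$. The term $\alpha_1$ is never changed, and each other term is changed at most twice. This proves existence.

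Let $\alpha,\alpha'$ lift isomorphic functors $F,F'$. We seek $\eta=(\eta_n)_{n\geq0}$ for which $R=(\dd+\delta)\eta+\alpha'\cup\eta-\eta\cup\alpha$ vanishes. An isomorphism $F\cong F'$ provides $\eta_0,\eta_1$ with $R_0=R_1=0$. The first non-zero $R_n$ defines a class in $\HH^n(\K J,H^{1-n}\B(F-,F'-))=0$, and is removed as above by changing $\eta_{n-1}$ and $\eta_n$. Since $\eta_0$ is never changed, the limit is an isomorphism.
\end{proof}

Let $G$ be a group of dg automorphisms of $\A$. The dg orbit category $\A/G$ has the objects of $\A$ and morphism complexes $\bigoplus_{\gamma\in G}\A(a,\gamma b)$. The composite of $f\colon a\to\gamma b$ and $f'\colon b\to\gamma'c$ is $\gamma(f')f$. We need the following part of the universal property in \cite{K1}.

\begin{lemma}\label{lem descent}
Let $G=\langle g\rangle$ be infinite cyclic and let $X\colon\A\to\B$ be a quasi-functor with $Xg\cong X$. Then $X$ is isomorphic to the restriction of a quasi-functor $\A/G\to\B$.
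\end{lemma}
\begin{proof}
We may take $X$ cofibrant, so that there is a quasi-isomorphism $X\to Xg$. Let $Y$ be the colimit of $X\to Xg\to Xg^2\to\cdots$. Then $X\to Y$ is a quasi-isomorphism, and dropping the first term gives an isomorphism of dg functors $Yg\to Y$. Let $\psi_r\colon Yg^r\to Y$, for $r\in\Z$, be its iterates. Sending $f\colon a\to g^rb$ to $\psi_{r,b}Y(f)$ extends $Y$ to $\A/G$.
\end{proof}

\subsection{Polygons}\label{sec polygons}

As in \cite{IT}, we describe a cyclic order by its universal cover.

\begin{definition}
A \emph{polygon} $(L,\nu)$ is a linearly ordered set $L$ with an order automorphism $\nu$ such that:
\begin{itemize}
\item each $x\in L$ has an immediate successor $x^+$ and an immediate predecessor $x^-$;
\item $x<\nu x$ for all $x$, and each $\nu$-orbit is unbounded above and below;
\item the set of vertices $L/\nu$ has at least four elements.
\end{itemize}
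It is an \emph{$\infty$-gon} if $L/\nu$ is infinite.
\end{definition}

Let $\Aut(L,\nu)$ be the group of order automorphisms commuting with $\nu$. The map $\sigma\colon x\mapsto x^+$ is a central element, whose orbits we call \emph{blocks}. An inequality between automorphisms, strict or not, is required to hold at every point. In an $\infty$-gon the interval $[x,\nu x)$ is infinite, so
\begin{equation}\label{eq lex}
\nu^p\sigma^q>1\qquad\text{for all } p>0 \text{ and } q\in\Z.
\end{equation}
Up to isomorphism there is one $\infty$-gon with exactly $m$ $\nu$-orbits of blocks. It is $\Z\times\{1,\dots,m\}\times\Z$, ordered lexicographically, with $\nu$ adding one to the first coordinate. We denote by $\Zc_m$ both this $\infty$-gon and its fundamental domain $\{0\}\times\{1,\dots,m\}\times\Z$.

\section{Graded arcs}

In this section we attach a thin category to a polygon $(L,\nu)$ and study its symmetries.

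\subsection{Indecomposable objects and morphisms}

A \emph{graded arc} is a pair $a=(x,y)$ in $L$ with $x<y<\nu x$. We identify it with the strictly increasing sequence given by $a_{2i}=\nu^ix$ and $a_{2i+1}=\nu^iy$.

\begin{definition}
The dg category $\A$ has the graded arcs as objects. An element of $\A^n(a,b)$ is a $2$-periodic sequence of scalars $f=(f_i)_{i\in\Z}$ with $f_i=0$ unless $a_i\leq b_{i+n}$. For $f$ of degree $n$ we set
\[
(f'f)_i=f'_{i+n}f_i,\qquad (\dd f)_i=f_i-(-1)^nf_{i+1}.
\]
We put $\D=\D(L,\nu)=\per\A$.
\end{definition}

The differential is the graded commutator with the constant sequence $1$ in degree one, and it squares to zero by periodicity. Each $h\in\Aut(L,\nu)$ acts on $\A$ by $(ha)_i=h(a_i)$ and $hf=f$. There is a further dg automorphism $\theta$, given by $(\theta a)_i=a_{i+1}$ and $(\theta f)_i=f_{i+1}$. Let $\Gc$ be the group generated by $\Aut(L,\nu)$ and $\theta$. Then $\theta$ is central, $\theta^2=\nu$, and each element of $\Gc$ is uniquely $h\theta^j$ with $h\in\Aut(L,\nu)$ and $j\in\{0,1\}$.

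The sequence $((-1)^i)_i$ is a closed invertible element $\epsilon_a\in\A^{-1}(a,\theta a)$. Hence $\Sigma a\cong\theta a$ in $\D$. We record that
\begin{equation}\label{eq sign}
h(\epsilon_a)=\epsilon_{ha},\qquad \theta(\epsilon_a)=-\epsilon_{\theta a}.
\end{equation}

\begin{proposition}\label{prop D}
The category $\D$ has the following properties.
\begin{enumerate}
\item If $a_i\leq b_i<a_{i+1}$ for all $i$, then $\Hom_\D(a,b)$ is one-dimensional, spanned by the constant sequence $1$, which we call the \emph{standard morphism}. Otherwise $\Hom_\D(a,b)=0$.
\item For $x\leq x'\leq y\leq y'\leq\nu x$ there is a triangle
\[
(x,y)\lora (x',y)\oplus(x,y')\lora(x',y')\lora\Sigma(x,y),
\]
where pairs of the form $(z,z)$ or $(z,\nu z)$ are read as zero.
\item Let $x\in L$ and $J=\{y\mid x<y<\nu x\}$. The dg functor $\K J\to\A$ given by $y\mapsto(x,y)$ and the standard morphisms is a Morita equivalence.
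\item The category $\D$ is connected and thin, and $\ind\D$ is the set of graded arcs.
\end{enumerate}
\end{proposition}
\begin{proof}
A cocycle of degree zero is a constant sequence, and a non-zero one exists exactly when $a_i\leq b_i$ for all $i$. It is a coboundary exactly when $\A^{-1}(a,b)\neq0$, that is, when $a_{i+1}\leq b_i$ for some $i$. This gives (1).

The formulas defining $\A$ also make sense for $(z,z)$ and $(z,\nu z)$, and the identities of these objects are coboundaries. With maps $(1,1)^T$ and $(1,-1)$, the first three terms in (2) form a short exact sequence of dg $\A$-modules, as one sees separately on the entries of even and of odd index. This gives (2).

By (1), $\Hom((x,y),\theta^n(x,y'))\neq0$ if and only if $n=0$ and $y\leq y'$. So the functor in (3) is a quasi-isomorphism on morphism complexes. Every graded arc is a shift of some $(x,y)$ or some $(y,y')$, with $y,y'\in J$. By (2), $(y,y')$ is the cone of $(x,y)\to(x,y')$. This gives (3).

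An object of $\per\K J$ is a bounded complex involving finitely many elements of $J$, so it comes from the bounded derived category of a linearly oriented quiver of type $A$. It is therefore a direct sum of shifts of objects $(x,y)$ and of cones of morphisms $(x,y)\to(x,y')$. Together with (1) this gives (4).
\end{proof}

A \emph{fan} is a hammock $H(t)$ with $t=\theta^i(x,x^+)$. It consists of the graded arcs $\theta^i(x,y)$, and we order it by $y$. By Proposition \ref{prop D}(3), $\K H(t)\to\A$ is a Morita equivalence for each fan.

\begin{lemma}\label{lem fans}
Each order isomorphism between two fans is induced by a unique element of $\Gc$.
\end{lemma}
\begin{proof}
After applying powers of $\theta$, we may assume that the fans consist of the graded arcs starting at $x$ and at $x'$. The isomorphism then amounts to an order isomorphism $[x,\nu x)\to[x',\nu x')$, which extends uniquely to an element of $\Aut(L,\nu)$. No element $h\theta$ induces it, since the first entry of $h\theta(x,y)$ varies with $y$.
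\end{proof}

\subsection{Separating groups}

\begin{definition}
An element $g\in\Gc$ is \emph{separating} if $H(a)\cap H(ga)=\emp$ for all graded arcs $a$. A subgroup $G\leq\Gc$ is \emph{separating} if all its non-trivial elements are.
\end{definition}

Equivalently, $G$ acts freely on graded arcs and each hammock meets each orbit at most once. Note that $g$ is separating if and only if $g^{-1}$ is. Considering the sequence $\max(a_i,b_i)$ shows that
\begin{equation}\label{eq close}
H(a)\cap H(b)\neq\emp\iff a_i<b_{i+1}\text{ and }b_i<a_{i+1}\text{ for all }i.
\end{equation}

\begin{lemma}\label{lem separating}
Let $h\in\Aut(L,\nu)$.
\begin{enumerate}
\item The element $h$ is separating if and only if $\sigma h^2\geq\nu$ or $\sigma h^{-2}\geq\nu$. In the first case $h>1$ and $h^3\geq\nu$.
\item The element $h\theta$ is separating if $h\geq1$ or $h\leq\nu^{-1}$. It is not separating if $\nu^{-1}<h<1$.
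\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\sigma h^2\geq\nu$. Then $h^2>1$, so $h>1$ and $h^3\geq\sigma h^2\geq\nu$. If the hammocks of $(x,y)$ and $h(x,y)$ met, we would have $hx<y$ and $hy<\nu x$, whence $\sigma h^2x\leq hy<\nu x$. So $h$ is separating.

Conversely, let $h$ be separating. Replacing $h$ by its inverse if necessary, choose $x$ with $hx>x$, and put $y=(hx)^+$. If $\sigma h^2x<\nu x$, then $x<hx<y<hy<\nu x$, so $h(x,y)\in H(x,y)$, which is impossible. Thus $h^3x\geq\sigma h^2x\geq\nu x$, and the $h$-orbit of $x$ is unbounded in both directions. Each $z$ lies in some $[h^rx,h^{r+1}x)$, and so $hz>z$. The same argument therefore applies to $z$, which proves (1).

For $b=h\theta a$, the right hand side of \eqref{eq close} reads $\nu^{-1}a_i<ha_i<a_i$ for all $i$. This proves (2).
\end{proof}

\begin{proposition}\label{prop cyclic}
A separating subgroup $G\leq\Gc$ is trivial or infinite cyclic.
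\end{proposition}
\begin{proof}
By Lemma \ref{lem separating}(1), the pointwise order on $G_0=G\cap\Aut(L,\nu)$ is total, and $h^3\geq\nu$ for each $h>1$ in $G_0$. So this bi-invariant order is Archimedean, and by H\"older's theorem $G_0$ is an ordered subgroup of $\mathbb{R}$. If it were dense, then for fixed $h_0>1$ and every $r\geq 1$ there would be $h>1$ with $h_0\geq h^{3r}\geq\nu^r$, which is absurd. Hence $G_0$ is trivial or infinite cyclic.

Conjugation by $\Gc$ preserves the pointwise order, so $G_0$ is central in $G$. As its index is at most two, $G$ is abelian. If $(h\theta)^2=1$, then $h^2=\nu^{-1}$, so $\nu^{-1}<h<1$ and $h\theta\notin G$. Thus squaring embeds $G$ in $G_0$.
\end{proof}

\section{Orbit categories}

We now divide $\D$ by a group of symmetries and decide when the quotient is CY. Two central elements of $\Gc$ will be needed:
\[
S=\sigma^{-1}\theta,\qquad F_w=\sigma\theta^{w-1}=\theta^wS^{-1}.
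\]
Proposition \ref{prop D}(1) shows that $b\in H(a)$ if and only if $Sa\in H(b)$.

\begin{setup}\label{setup orbit}
Either $(L,\nu)$ is a polygon and $G\leq\Gc$ is separating, or $(L,\nu)$ is an $\infty$-gon and $G=\langle S\rangle$. We put $\D/G=\per(\A/G)$ and let $\pi_G\colon\D\to\D/G$ be the canonical triangle functor.
\end{setup}

The second case serves only for $w=0$. By construction
\begin{equation}\label{eq orbit hom}
\Hom(\pi_Ga,\pi_Gb)=\bigoplus_{\gamma\in G}\Hom_\D(a,\gamma b).
\end{equation}

\begin{theorem}\label{thm orbit}
In Setup \ref{setup orbit}, the category $\D/G$ is connected, algebraic, $\Hom$-finite and Krull--Schmidt, and its indecomposable objects correspond to the $G$-orbits of graded arcs. It is thin if $G$ is separating. The automorphism $S$ induces a Serre functor, and the almost split triangles are the images of the triangles
\begin{equation}\label{eq AR}
(x,y)\lora(x^+,y)\oplus(x,y^+)\lora(x^+,y^+)\lora\Sigma(x,y).
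\end{equation}
There are infinitely many indecomposables up to shift if and only if $(L,\nu)$ is an $\infty$-gon.
\end{theorem}
\begin{proof}
If $G$ is separating, at most one summand in \eqref{eq orbit hom} is non-zero. Let $G=\langle S\rangle$. By Lemma \ref{lem separating} and \eqref{eq lex}, $S^r$ is separating for $|r|\geq2$, while $H(a)\cap H(Sa)=\{Sa\}$. So again at most one summand is non-zero, unless $b\in Ga$, and $\End(\pi_Ga)=\K[t]/(t^2)$ with $t$ the standard morphism $a\to Sa$. In both cases the objects $\pi_Ga$ have local endomorphism rings, and each non-invertible morphism between them lies in a single summand of \eqref{eq orbit hom}. A composite of standard morphisms is an identity only if all factors are, so $\pi_Ga\cong\pi_Gb$ if and only if $b\in Ga$.

Let $\X$ consist of the finite direct sums of objects $\pi_Ga$. It is closed under shifts and summands. Consider $f\colon\pi_Ga\to\bigoplus_i\pi_Gb_i$. If a component is invertible, the cone is a summand of the target. Otherwise we can move each $b_i$ within its orbit so that $f$ is the image of a morphism of $\D$. In either case the cone lies in $\X$. The cone of a morphism $X\oplus\pi_Ga\to Y$ is the cone of a morphism from $X$ to the cone of $\pi_Ga\to Y$, so by induction $\X$ is closed under all cones. Thus $\X$ is thick, and $\X=\D/G$. Connectedness is inherited from $\D$.

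For $f\colon\pi_Ga\to\pi_GSa$, let $\tr_a(f)$ be the coefficient of the standard morphism $a\to Sa$. The standard morphisms $a\to\gamma b$ and $b\to\gamma^{-1}Sa$ exist for the same $\gamma$. They form dual bases for both pairings $(f,f')\mapsto\tr_a(f'f)$ and $(f,f')\mapsto\tr_b(S(f)f')$. So these pairings are equal and non-degenerate, which says that $S$ induces a Serre functor.

Put $b=(x^+,y^+)$. The triangle \eqref{eq AR} does not split, so its last map is a non-zero multiple of the standard morphism $b\to Sb$. The image of this map is non-zero and pairs to zero with the radical of $\End(\pi_Gb)$. Hence it defines the almost split triangle, see \cite[Section I.2]{RV}.

Finally, a finite polygon has finitely many graded arcs up to shift. In an $\infty$-gon the graded arcs $(x,\sigma^rx)$, for $r\geq 1$, lie in distinct $\Gc$-orbits.
\end{proof}

\begin{observation}\label{obs mouth}
Taking $G=1$, we see that $\D$ has Serre functor $S$ and that its mouth objects are the shifts of the graded arcs $(x,x^+)$. Their hammocks are the fans. The mouth objects with a non-zero morphism to $(x,y)$ are $(x,x^+)$ and $\theta^{-1}(y,y^+)$.
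\end{observation}

If $F_w\in G$, then $\Sigma^w$ agrees with the Serre functor on objects. On morphisms a sign can intervene.

\begin{proposition}\label{prop CY}
In Setup \ref{setup orbit}, suppose that $G$ is generated by $g=h\theta^j\neq1$ and contains $F_w$. Then $\D/G$ is $w$-CY if and only if $(-1)^{jw}=1$ in $\K$.
\end{proposition}
\begin{proof}
It suffices to work in $H^0(\A/G)$. Let $\chi$ be the automorphism which fixes objects and multiplies $\Hom_\D(a,g^rb)$ by $(-1)^r$. Identify $\Sigma a$ with $\theta a$ by means of $\epsilon_a$. For a standard morphism $u\colon a\to g^rb$, formula \eqref{eq sign} gives
\[
\Sigma u=g^r(\epsilon_b)\,u\,\epsilon_a^{-1}=(-1)^{jr}\epsilon_{g^rb}\,u\,\epsilon_a^{-1}=(-1)^{jr}\theta(u).
\]
Hence $\Sigma^w=\theta^w\chi^{jw}=F_wS\chi^{jw}$. As $F_w$ belongs to the abelian group $G$, it induces a functor isomorphic to the identity. So $\D/G$ is $w$-CY if and only if $\chi^{jw}\cong 1$. This certainly holds if $(-1)^{jw}=1$.

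It remains to show that an isomorphism $\eta\colon 1\to\chi$ forces $-1=1$. Let $\lambda_a\neq0$ be the coefficient of the identity in $\eta_a$. Naturality gives $\lambda_b=(-1)^r\lambda_a$ whenever $g^rb\in H(a)$. The category $\D$ is connected, and $a$ is linked to $\Sigma a$ by the non-zero morphisms $a\to Sa=\tau\Sigma a\to E(\Sigma a)\to\Sigma a$. So the case $r=0$ shows that $\lambda$ is constant. The case $r=1$, $a=gb$ then gives $-1=1$.
\end{proof}

\section{CY discrete cluster categories}

In this section we define the categories of Theorems \ref{intro 1} and \ref{intro 2}. We then give the geometric model and the AR quiver.

Fix an $\infty$-gon $\Zc=(L,\rho)$ and $w\in\Z$. Let $k\geq1$ and $j\in\{0,1\}$ be such that $n=\frac12(w-1-jk)$ is an integer coprime to $k$. Let $\alpha,\beta$ be the integers with $\alpha n+\beta k=1$ and $0\leq\alpha<k$, and put
\begin{equation}\label{eq root}
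\nu=\rho^k\sigma^{-\alpha},\qquad h=\rho^n\sigma^\beta,\qquad g=h\theta^j.
\end{equation}
By \eqref{eq lex}, applied to $\rho$, the pair $(L,\nu)$ is an $\infty$-gon; the symbols $\theta$ and $g$ refer to its group $\Gc$. We have $h^k=\sigma\nu^n$, and hence $g^k=F_w\neq1$.

\begin{lemma}\label{lem bound}
The group $\langle g\rangle$ is separating if and only if $w\neq0$ and $k\leq|w-1|$.
\end{lemma}
\begin{proof}
The rule $\deg(\rho^p\sigma^q\theta^i)=2p+ik$ defines a homomorphism on the group generated by $\rho,\sigma,\theta$, and $\deg g=w-1$. By Lemma \ref{lem separating} and \eqref{eq lex}, the element $\rho^p\sigma^q$ is separating if $|2p|>k$ and is not if $|2p|<k$. Likewise $\rho^p\sigma^q\theta$ is separating if $p>0$ or $p<-k$, and is not if $-k<p<0$. So an element is separating if $|\deg|>k$, and is not if $|\deg|<k$.

This settles everything except the elements $g^{\pm1}$ when $k=|w-1|$. If $j=0$, then $k=|2n|$, so $k=2$ and $n=\pm1$. Then $h^2=\sigma\nu$ or $\sigma h^{-2}=\nu$, and $g$ is separating. If $j=1$, then $n\in\{0,-k\}$, so $k=1$. Either $w=2$ and $h=\sigma$, so that $g$ is separating, or $w=0$ and $h=\sigma\nu^{-1}$, so that it is not.
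\end{proof}

\begin{definition}
A \emph{$w$-type} is a pair $(k,j)$ as above with $k\leq|w-1|$. For a $w$-type we put
\[
\C_w^{k,j}(\Zc)=\D(L,\nu)/\langle g\rangle.
\]
For each $w\neq1$ there is exactly one $w$-type with $k=1$; it has $j\equiv w-1\bmod 2$, $\nu=\rho$ and $g=F_w$. We denote the corresponding category for $\Zc=\Zc_m$ by $\C_{w,m}$.
\end{definition}

The only $0$-type has $g=S^{-1}$, so we are always in Setup \ref{setup orbit}. Theorem \ref{thm orbit}, Proposition \ref{prop CY} and Lemma \ref{lem bound} now give the following.

\begin{theorem}\label{thm existence}
For each $w$-type, $\C_w^{k,j}(\Zc)$ is a connected algebraic Krull--Schmidt triangulated category with a Serre functor and infinitely many indecomposables up to shift. It is thin if $w\neq0$. It is $w$-CY if and only if $(-1)^{jw}=1$ in $\K$, which always holds when $k=1$.
\end{theorem}

\subsection{Geometric model}

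Put $d=w-1\neq0$. We write the elements of $\Zc_m$ as pairs $(p,r)$ with $1\leq p\leq m$ and $r\in\Z$. Adding integers, and taking differences and congruences, refer to the coordinate $r$. Let $\preceq$ mean $\leq$ if $d>0$ and $\geq$ if $d<0$. The next definition agrees with \cite{HJ2,CP} for $m=1$ and with \cite{F} for $w=-1$.

\begin{definition}
A pair $a=(a_1,a_2)$ in $\Zc_m$ is a \emph{$w$-admissible arc} if $a_1+w\preceq a_2$ and $a_2-a_1\equiv1\bmod d$. We define two sets of $w$-admissible arcs:
\begin{align*}
H^+(a)&=\{b\mid a_1\preceq b_1\preceq a_2-w,\ a_2\preceq b_2,\ b_1\equiv a_1\bmod d\},\\
H^-(a)&=\{b\mid a\in H^+(b)\}.
\end{align*}
\end{definition}

\begin{proposition}\label{prop model}
The indecomposable objects of $\C_{w,m}$ can be identified with the $w$-admissible arcs in such a way that:
\begin{enumerate}
\item $\Sigma(a_1,a_2)=(a_1-1,a_2-1)$;
\item $\hom(a,b)$ counts how many of the conditions $b\in H^+(a)$ and $b\in H^-(\Sigma^wa)$ hold, and both hold only if $w=0$ and $a=b$;
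\item with non-admissible pairs read as zero, the almost split triangle ending at $a$ is
\[
(a_1-d,a_2-d)\lora(a_1,a_2-d)\oplus(a_1-d,a_2)\lora(a_1,a_2)\lora\Sigma^wa.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For $x=(p,r)$ put $\bar x=(p,dr)$ if $d>0$ and $\bar x=(m+1-p,dr)$ if $d<0$. Then $x\leq y$ if and only if $\bar x\preceq\bar y$, and $\overline{x^+}=\bar x+d$. Each graded arc is uniquely $\theta^i(x,y)$ with $x<y$ in $\Zc_m$. Set
\[
\phi(\theta^i(x,y))=(\bar x-i,\ \bar y+1-i).
\]
This map is constant on the orbits of $F_w=\sigma\theta^d$. On the representatives with $0\leq i<|d|$ it is a bijection onto the $w$-admissible arcs. Statement (1) is clear, and (3) follows from \eqref{eq AR}.

For (2) we may shift so that $a=\phi(x,y)$ with $x,y\in\Zc_m$. The hammock of $(x,y)$ has two parts. The first consists of the $(x',y')$ with $x\leq x'<y\leq y'$ in $\Zc_m$, and $\phi$ maps it bijectively onto $H^+(a)$. The second consists of the $\theta(z,x')$ with $z\leq x^-<x'\leq y^-$ in $\Zc_m$. Since $\phi(\theta(x^-,y^-))=\Sigma^wa$, it is mapped bijectively onto $H^-(\Sigma^wa)$. Now apply \eqref{eq orbit hom} and the first paragraph of the proof of Theorem \ref{thm orbit}.
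\end{proof}

\subsection{AR quiver}

\begin{proposition}\label{prop AR quiver}
The AR quiver of $\C_w^{k,j}(\Zc_m)$ consists of $|d|m$ components of type $\Z A_\infty$ and $\frac12|d|m(km-1)$ components of type $\Z A_\infty^\infty$. If $\Zc$ is not isomorphic to any $\Zc_m$, then $\C_w^{k,j}(\Zc)$ has infinitely many components.
\end{proposition}
\begin{proof}
By \eqref{eq AR}, the components of $\D(L,\nu)$ correspond to the pairs of blocks $B\leq B'\leq\nu B$. The type is $\Z A_\infty$ if $B'\in\{B,\nu B\}$, and $\Z A_\infty^\infty$ otherwise. There are $km$ $\nu$-orbits of blocks. So $\langle\theta\rangle$ permutes the components freely, with $km$ orbits of the first type and $\binom{km}{2}$ of the second. Since $\sigma$ fixes every component, $g^k$ acts on components as $\theta^d$. Hence $\langle g\rangle$ acts freely on them, with $|d|/k$ times as many orbits of each type. The same argument applies when there are infinitely many orbits of blocks.
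\end{proof}

\begin{remark}
The value $w=1$ has to be excluded. In a $1$-CY category $\tau$ fixes every object, so there are no components of either type.
\end{remark}

\section{Morphisms in thin categories}\label{sec thin}

We turn to the converse. In this section we show that indecomposable objects of a thin category behave like arcs: each has two endpoints, and morphisms are obtained by rotating about them. No enhancement is used.

\begin{setup}\label{setup thin}
Let $\T$ be a connected thin triangulated category with a Serre functor $\Se$ and at least four indecomposable objects up to shift.
\end{setup}

Each category $\D(L,\nu)$ satisfies these assumptions.

\subsection{Mouth objects}

\begin{lemma}\label{lem small}
For each $b\in\ind\T$ we have $E(b)\neq0$ and $b\not\cong\Se b$. If $s$ is a mouth object, then $E(s)$ is not.
\end{lemma}
\begin{proof}
Both $E(b)=0$ and $b\cong\Se b$ mean that $\omega_b$ is invertible. In that case every non-zero morphism between $b$ and an indecomposable is invertible. By connectedness all indecomposables are shifts of $b$, a contradiction.

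Suppose that $s$ and $e=E(s)$ are mouth objects. Then $E(e)\cong\tau s$, and the composite $\tau s\to e\to s$ of the two right almost split maps is zero. So $s$ and $e$ are the only indecomposables with a non-zero morphism to $s$, which forces $e\cong\Se^{-1}s$. In the same way $\tau s\cong\Se^{-1}e$, and so $\Se^3s\cong\Sigma s$. By Serre duality and connectedness, the objects $\Se^is$ exhaust $\ind\T$. They form at most three shift orbits, a contradiction.
\end{proof}

\begin{lemma}\label{lem mouth}
Let $s$ and $t$ be mouth objects and $x\in\ind\T$.
\begin{enumerate}
\item If $\hom(s,x)=\hom(\tau s,x)=1$, then $x\cong\tau s$ or $x\cong\Se s$. In particular $x$ is a mouth object.
\item We have $\hom(s,t)=1$ if and only if $t\cong s$ or $t\cong\Se s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from \eqref{eq mesh}, because $\hom(E(s),x)\leq1$. In (2) one direction is clear. For the other, let $f\colon s\to t$ be non-zero with $t\not\cong s$ and $t\not\cong\Se s$. Then $f$ factors through $E(t)$, so $\hom(s,E(t))=1$. Since $\tau s\not\cong\Sigma^{-1}t$, the morphism $\tau f$ does not factor through $\Sigma^{-1}\omega_t$. Hence the composite $\tau s\to\tau t\to E(t)$ is non-zero. By (1), $E(t)$ is a mouth object, contrary to Lemma \ref{lem small}.
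\end{proof}

For module categories, statements like the next one are discussed in \cite{Kr}, following a conjecture of Brenner.

\begin{proposition}\label{prop cone}
The cone of an irreducible morphism between indecomposable objects is a mouth object.
\end{proposition}
\begin{proof}
Let $a\xrightarrow{f}b\xrightarrow{g}c\to\Sigma a$ be a triangle with $a,b$ indecomposable and $f$ irreducible.

\emph{Claim 1.} For each $p\colon x\to c$, either $p$ factors through $g$ or $g$ factors through $p$.

This is the classical argument of Auslander and Reiten. Pulling back along $p$ gives a triangle $a\to y\to x\to\Sigma a$ and a factorisation $a\to y\to b$ of $f$. If $a\to y$ is a split monomorphism we get the first alternative, and if $y\to b$ is a split epimorphism we get the second.

By Lemma \ref{lem components}, neither alternative holds for the inclusion of a proper non-zero summand of $c$. So $c$ is indecomposable, and $g$ is non-zero and non-invertible. Suppose that $c$ is not a mouth object, and let $(p_1,p_2)\colon e_1\oplus e_2\to c$ be its minimal right almost split map.

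\emph{Claim 2.} There are $q\colon b\to\tau c$ and $i\colon\tau c\to e_1$ with $g=p_1iq$.

If $p_l=gv$, then $v$ is invertible because $p_l$ is irreducible. So by Claim 1 we can always write $g=p_1q_1=p_2q_2$. Then $(q_1,-q_2)^T$ factors through $\tau c\to e_1\oplus e_2$, which proves the claim.

\emph{Claim 3.} We have $qf=0$.

Applying $\tau$ to our triangle gives an exact sequence
\[
\Hom(b,\tau b)\lora\Hom(b,\tau c)\lora\Hom(b,\Se a)\lora\Hom(b,\Se b).
\]
Up to sign, the last map is dual to $\Hom(f,b)\colon\Hom(b,b)\to\Hom(a,b)$, which is bijective by thinness. So $q=\tau(g)r$ for some $r\colon b\to\tau b$. As $\tau f$ is irreducible, the almost split triangle ending at $a$ has the form $\tau a\to\tau b\oplus a'\to a\to\Se a$, with $\tau f$ as a component of the first map. The morphism $(\tau g,0)$ kills that map, so $\tau g=g'f'$ for some $f'\colon\tau b\to a$ and $g'\colon a\to\tau c$. Now $qf=g'(f'rf)$, and $f'rf$ is a non-invertible endomorphism of $a$. Hence $qf=0$.

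By Claim 3, $q=q'g$ for some $q'$. Then $g=(p_1iq')g$, and $p_1iq'$ is a non-invertible endomorphism of $c$. So $g=0$, a contradiction.
\end{proof}

\subsection{Ends and factorisation properties}

\begin{definition}
An \emph{end} of $b\in\ind\T$ is a mouth object $s\in\ind\T$ with $\Hom(s,b)\neq0$.
\end{definition}

\begin{proposition}\label{prop ends}
Each indecomposable object has exactly two ends.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem small} and \ref{lem mouth}(2), a mouth object $b$ has the two distinct ends $b$ and $\Se^{-1}b$. Let $b$ be any other indecomposable. By Serre duality we may instead count the mouth objects $t$ with $\Hom(b,t)\neq0$.

Write $E(b)=a_1\oplus a_2$, and let $g_l\colon b\to c_l$ be the map to the cone of $a_l\to b$. It is non-zero, and $c_l$ is a mouth object by Proposition \ref{prop cone}. If $c_1\cong c_2$, then $g_1$ and $g_2$ are proportional. So $g_1$ kills $E(b)\to b$ and factors through $\omega_b$. This gives $c_1\cong\Se b$, which is not a mouth object. Hence $c_1\not\cong c_2$.

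Let $u\colon b\to t$ be non-zero with $t$ a mouth object, and put $s=\Se^{-1}t$. Then $\hom(\tau s,\tau b)=\hom(s,b)=1$, so Lemma \ref{lem mouth}(1) gives $\hom(\tau b,t)=\hom(s,\tau b)=0$. By \eqref{eq mesh}, $\hom(a_l,t)=0$ for some $l$, and so $u=u'g_l$. By Lemma \ref{lem mouth}(2), $u'$ is invertible or a multiple of $\omega_{c_l}$. The latter kills $g_l$, so $t\cong c_l$.
\end{proof}

Consider the homological functor $W=\bigoplus_s\Hom(s,-)$, where $s$ runs through the mouth objects. By Proposition \ref{prop ends}, $\dim W(x)$ is twice the number of indecomposable summands of $x$. For a morphism $f$ between indecomposables, let $\rk f$ be the rank of $W(f)$. We have $\rk\Sigma f=\rk f$, so the long exact sequence shows that
\begin{equation}\label{eq rank}
\text{the cone of $f$ has exactly $2-\rk f$ indecomposable summands.}
\end{equation}
In particular, $f$ is invertible if and only if $\rk f=2$. We call $f$ a \emph{rotation} if its cone is indecomposable, that is, if $\rk f=1$. Its \emph{pivot} is then the unique mouth object $s$ with $\Hom(s,f)\neq0$.

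\begin{observation}\label{obs pivots}
In a triangle $a\to b\to c\to\Sigma a$ of indecomposable objects all three maps are rotations. The first two have zero composite, so their pivots are the two different ends of $b$.
\end{observation}

\begin{proposition}\label{prop factorisation}
Let $f\colon a\to b$ be a non-zero morphism of rank zero between indecomposables. In its triangle $a\xrightarrow{f}b\xrightarrow{g}c_1\oplus c_2\xrightarrow{h}\Sigma a$, all components of $g$ and $h$ are rotations. Moreover, $f$ is a composite of two rotations.
\end{proposition}
\begin{proof}
The map $W(g)$ is injective and $W(h)$ is surjective. By Lemma \ref{lem components} the four components have rank at most one, hence exactly one. It follows that $\im W(g)=\im W(g_1)\oplus\im W(g_2)$, and so $W(h_1g_1)=0$. Also $h_1g_1\neq0$, since otherwise $(g_1,0)^T$ would be a scalar multiple of $g$.

Thus $h_1g_1\colon b\to\Sigma a$ is a composite of two rotations which is again non-zero of rank zero. Applying the same construction to it gives a non-zero composite of two rotations $\Sigma a\to\Sigma b$. By thinness this is a multiple of $\Sigma f$.
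\end{proof}

\subsection{Hom-hammocks}

Let $s$ be a mouth object. For $x,y\in H(s)$ write $x\leq y$ if a non-zero morphism $s\to y$ factors through $x$. This is a partial order, because non-zero endomorphisms of indecomposables are invertible. We have $x<y$ if and only if there is a rotation $x\to y$ with pivot $s$. In $\D$ we recover the order on the fans.

\begin{proposition}\label{prop chain}
The set $H(s)$ is linearly ordered, with minimum $s$, maximum $\Se s$ and at least three elements. Each non-maximal element $x$ has an immediate successor $x^+$, and $x\to x^+$ is irreducible. Each non-minimal element has an immediate predecessor.
\end{proposition}
\begin{proof}
Let $f\colon s\to x$ and $f'\colon s\to y$ be non-zero with $x,y$ indecomposable, and complete $(f,f')^T$ to a triangle
\[
s\lora x\oplus y\xrightarrow{(p,q)}z\xrightarrow{\ \partial\ }\Sigma s.
\]
Since $(f,0)^T$ is not a multiple of $(f,f')^T$, we have $pf\neq0$. Choose an indecomposable summand $z_1$ of $z$ for which $p_1f=-q_1f'\neq0$. If $z_1\cong s$, then $f$ is invertible and $x\leq y$. So assume that $z_1\not\cong s$. Let $r$ be the end of $z_1$ different from $s$, and let $u\colon r\to z_1$ be non-zero.

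We claim that $\partial_1u=0$. Otherwise, as $\partial$ is not a split epimorphism, neither $z_1$ nor $r$ is isomorphic to $\Sigma s$. Lemma \ref{lem mouth}(2) then gives $\Sigma s\cong\Se r$, that is, $s\cong\tau r$. Lemma \ref{lem mouth}(1), applied to $r$, now gives $z_1\cong s$ or $z_1\cong\Sigma s$, a contradiction.

Hence $u=p_1v+q_1v'$ for some $v,v'$. By symmetry assume that $p_1v\neq0$. Then $\Hom(r,p_1)$ and $\Hom(s,p_1)$ are both non-zero, so $p_1$ is invertible by \eqref{eq rank}. Thus $f=-p_1^{-1}q_1f'$ and $y\leq x$. So the order is linear.

The minimum is $s$, and the maximum is $\Se s$ by Serre duality. If $x<y$, then $x\to y$ factors through the minimal left almost split map of $x$. So $x<e\leq y$ for one of the at most two summands $e$ of $E(\tau^{-1}x)$. The least such summand above $x$ is therefore the successor of $x$. Predecessors are found in the same way from $E(x)\to x$. Finally, $s^+=E(\tau^{-1}s)$ is not a mouth object, so it differs from $\Se s$.
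\end{proof}

\section{Coverings}

This section is devoted to the following theorem, which together with Theorem \ref{thm orbit} gives Theorem \ref{intro 3}.

\begin{theorem}\label{thm classification}
Let $\T$ be as in Setup \ref{setup thin} and algebraic. Then $\T$ is triangle equivalent to $\D(L,\nu)/G$ for a polygon $(L,\nu)$ and a separating subgroup $G\leq\Gc$. The triple $(L,\nu,G)$ is unique up to isomorphism, and $\T$ has a unique dg enhancement.
\end{theorem}

Fix an enhancement $\B$ of $\T$ and a mouth object $s$, which exists by Proposition \ref{prop ends}. Put $J=H(s)$. Adjoin a least element $*$ to $J$, order $L=\Z\times(\{*\}\sqcup J)$ lexicographically, and let $\nu$ add one to the first coordinate. By Proposition \ref{prop chain}, $(L,\nu)$ is a polygon. We identify $\{*\}\sqcup J$ with the part of $L$ over $0$, and write $P_y=(*,y)$ for $y\in J$.

Choose non-zero morphisms $\iota_y\colon s\to y$ for $y\in J$. For $y\leq y'$ there is a unique morphism $y\to y'$ carrying $\iota_y$ to $\iota_{y'}$, and this defines a functor $\K J\to\T$. By Lemma \ref{lem lifting} and Proposition \ref{prop D}(3), it extends to a quasi-functor $\Pi\colon\A\to\B$. We obtain a triangle functor
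\[
\pi\colon\D\lora\T,\qquad \pi P_y\cong y.
\]
The next three lemmas show that $\pi$ is a Galois covering.

\begin{lemma}\label{lem faithful}
The functor $\pi$ is faithful, and it preserves indecomposable objects, mouth objects, rotations and pivots. For each $a\in\ind\D$, it is injective on $H(a)$ and maps the ends of $a$ bijectively to those of $\pi a$.
\end{lemma}
\begin{proof}
For $y<y'$ in $J$, the object $\pi(y,y')$ is the cone of a rotation. So $\pi$ preserves indecomposables, and hence rotations. Up to shift, the mouth objects of $\D$ are $P_s$, $P_{\Se s}$ and the $(y,y^+)$ with $y,y^+\in J$. Their images are mouth objects by Propositions \ref{prop cone} and \ref{prop chain}.

Let $f\colon a\to b$ be a non-zero morphism between indecomposables with $\pi f=0$. Then $f$ is neither invertible nor a rotation. In the notation of Proposition \ref{prop factorisation}, $\pi b\to\pi c_1\oplus\pi c_2$ is a split monomorphism whose components are rotations, which is impossible. So $\pi$ is faithful, and consequently preserves pivots.

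Let $f\colon a\to b$ and $f'\colon a\to b'$ be non-zero, with $b,b'$ indecomposable and $\pi b\cong\pi b'$. By thinness $\pi f'$ factors through $\pi f$. Complete $f$ to a triangle $z\xrightarrow{e}a\xrightarrow{f}b\to\Sigma z$. Then $\pi(f'e)=0$, so $f'e=0$ and $f'$ factors through $f$. By symmetry $f$ factors through $f'$, and so $b\cong b'$. Thus $\pi$ is injective on $H(a)$. Dually, it is injective on the indecomposables with a non-zero morphism to $a$, and in particular on the two ends of $a$.
\end{proof}

\begin{lemma}\label{lem covering}
For each $a\in\ind\D$ the map $\pi\colon H(a)\to H(\pi a)$ is bijective, and it is an order isomorphism if $a$ is a mouth object. The functor $\pi$ is dense.
\end{lemma}
\begin{proof}
First let $t$ be a mouth object of $\D$. By Lemma \ref{lem faithful}, $H(t)\to H(\pi t)$ is injective and order preserving. For $t=P_s$ it is surjective by construction. By Observation \ref{obs mouth}, after a shift we may otherwise assume that $t$ and $P_s$ are the two ends of some $P_y$. Then $\pi t$ and $s$ are the two ends of $y$. Let $b\in H(\pi t)$ be different from $y$. By Proposition \ref{prop chain} there is a rotation $y\to b$ or $b\to y$ with pivot $\pi t$.

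In the first case, complete it to a triangle $z\to y\to b\to\Sigma z$. By Observation \ref{obs pivots}, $z\to y$ has pivot $s$, so $z<y$ in $J$. The cone $\tilde b$ of $P_z\to P_y$ satisfies $\pi\tilde b\cong b$, and $\tilde b\in H(t)$ by Observation \ref{obs pivots} in $\D$. In the second case we get a triangle $b\to y\to z\to\Sigma b$ with $y<z$ in $J$, and we take for $\tilde b$ the cocone of $P_y\to P_z$. This proves the statement for mouth objects.

Now let $a\in\ind\D$. The pivot of a rotation starting or ending at $\pi a$ is $\pi t$ for an end $t$ of $a$. By the above, such a rotation lifts, up to isomorphism, to a rotation starting or ending at $a$. By Proposition \ref{prop factorisation}, every non-zero morphism between $\pi a$ and an indecomposable lifts as well. So $H(a)\to H(\pi a)$ is surjective, and $\pi$ is dense because $\T$ is connected.
\end{proof}

We define the group of deck transformations by
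\begin{equation}\label{eq deck}
G=\{g\in\Gc\mid \pi(ga)\cong\pi(a)\text{ for all }a\in\ind\D\}.
\end{equation}

\begin{lemma}\label{lem deck}
The group $G$ is separating, its orbits are the fibres of $\pi\colon\ind\D\to\ind\T$, and $\Pi g\cong\Pi$ for each $g\in G$.
\end{lemma}
\begin{proof}
Let $t$ be a mouth object of $\D$, and let $g\in\Gc$ satisfy $\pi ga\cong\pi a$ for all $a\in H(t)$. We claim that $\Pi g\cong\Pi$. Write $u_{ba}\colon a\to b$ for the standard morphisms, and choose an isomorphism $\eta_t\colon\pi gt\to\pi t$. By thinness and faithfulness, for each $a\in H(t)$ there is a unique isomorphism $\eta_a\colon\pi ga\to\pi a$ with $\eta_a\,\pi g(u_{at})=\pi(u_{at})\,\eta_t$. For $a\leq b$, the morphisms $\eta_b\,\pi g(u_{ba})$ and $\pi(u_{ba})\,\eta_a$ lie in a one-dimensional space and have the same non-zero composite with $\pi g(u_{at})$. So they are equal, and $\pi g\cong\pi$ on $\K H(t)$. The claim follows from Lemma \ref{lem lifting}, since $\K H(t)\to\A$ is a Morita equivalence. In particular $\Pi g\cong\Pi$ for $g\in G$.

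Let $\pi a\cong\pi a'$. Choose ends $t$ of $a$ and $t'$ of $a'$ with $\pi t\cong\pi t'$. Lemma \ref{lem covering} gives an order isomorphism $H(t)\to H(t')$ which commutes with $\pi$, and which therefore sends $a$ to $a'$. By Lemma \ref{lem fans} it is induced by some $g\in\Gc$, and $g\in G$ by the claim. So the fibres are the orbits.

Finally, let $g\in G$ and suppose that $b$ and $gb$ lie in one hammock. By Lemma \ref{lem faithful}, $gb=b$. The two ends of $b$ have different images, so $g$ fixes each end $t$. As $\pi$ is injective on $H(t)$, the element $g$ fixes $H(t)$ pointwise. Hence $g=1$ by Lemma \ref{lem fans}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm classification}]
By Lemma \ref{lem deck} and Proposition \ref{prop cyclic}, $G$ is trivial or infinite cyclic. By Lemma \ref{lem descent}, $\Pi$ extends to a quasi-functor $\A/G\to\B$. This induces a triangle functor $\bar\pi\colon\D/G\to\T$ between thin categories, with $\bar\pi\pi_G\cong\pi$. It is dense by Lemma \ref{lem covering}. By \eqref{eq orbit hom} and Lemmas \ref{lem covering} and \ref{lem deck}, we have $\hom(\pi_Ga,\pi_Gb)=\hom(\pi a,\pi b)$. A non-zero morphism $\pi_Ga\to\pi_Gb$ is the image of a standard morphism followed by an isomorphism, so $\bar\pi$ does not kill it. Hence $\bar\pi$ is an equivalence.

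For uniqueness, suppose that also $\T\simeq\D(L',\nu')/G'$ with $G'$ separating, and let $\pi'\colon\D(L',\nu')\to\T$ be the resulting faithful triangle functor. Choose a graded arc $t$ with $\pi't\cong s$. By Theorem \ref{thm orbit} it is a mouth object, say $t=\theta^i(x,x^+)$. By \eqref{eq orbit hom}, $\pi'$ gives an order isomorphism $H(t)\to J$. This determines an isomorphism $(L',\nu')\cong(L,\nu)$ sending $x$ to $*$, which we treat as an identification. Now $\pi'\Sigma^i$ and $\pi$ agree up to isomorphism on the objects $P_y$. By thinness they agree on the cones of the maps $P_y\to P_{y'}$, and so on all indecomposables. Therefore the $G'$-orbits are the fibres of $\pi$. By \eqref{eq deck}, $G'\subseteq G$. Since $G$ acts freely and has the same orbits, $G'=G$.

The first paragraph shows that $\B$ is quasi-equivalent to the dg category of perfect $\A/G$-modules. By the second, this dg category does not depend on $\B$.
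\end{proof}

\section{The classification of thin CY categories}

We specialise Theorem \ref{thm classification} to the CY case, and then locate the previously known categories in the resulting list.

\begin{theorem}\label{thm CY classification}
Let $\T$ be a connected thin algebraic triangulated category with a Serre functor $\Se$ and infinitely many indecomposables up to shift. Suppose that $\Se a\cong\Sigma^wa$ for all $a\in\ind\T$. Then $w\notin\{0,1\}$, and $\T\simeq\C_w^{k,j}(\Zc)$ for a unique $w$-type $(k,j)$ and an $\infty$-gon $\Zc$ which is unique up to isomorphism. The category $\T$ is $w$-CY if and only if $(-1)^{jw}=1$ in $\K$.
\end{theorem}
\begin{proof}
Write $\T\simeq\D(L,\nu)/G$ as in Theorem \ref{thm classification}. By Theorem \ref{thm orbit}, $(L,\nu)$ is an $\infty$-gon and $\pi Sa\cong\Se\pi a\cong\pi\theta^wa$ for all $a$. So $F_w\in G$ by \eqref{eq deck}. As $F_w\neq1$, there are a unique generator $g=h\theta^j$ of $G$ and a unique $k\geq1$ with $g^k=F_w$. This equation says that $n=\frac12(w-1-jk)$ is an integer and that $h^k=\sigma\nu^n$.

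Let $c=\gcd(n,k)$ and $h_1=h^{k/c}\nu^{-n/c}$. Then $h_1^c=\sigma$, so $x<h_1x<\dots<h_1^cx=x^+$, and therefore $c=1$. Take $\alpha,\beta$ with $\alpha n+\beta k=1$ and $0\leq\alpha<k$, and put $\rho=h^\alpha\nu^\beta$. Then
\[
\rho^k=\nu\sigma^\alpha,\qquad \rho^n\sigma^\beta=h.
\]
The first equation shows that $\Zc=(L,\rho)$ is an $\infty$-gon, and the two together are \eqref{eq root}. By Lemma \ref{lem bound}, $w\neq0$ and $k\leq|w-1|$, so also $w\neq1$. Hence $\T\simeq\C_w^{k,j}(\Zc)$.

Conversely, \eqref{eq root} forces $g^k=F_w$ and $\rho=h^\alpha\nu^\beta$. So $k$, $j$ and $\Zc$ are determined by $(L,\nu,G)$, and hence by $\T$. The last statement is Proposition \ref{prop CY}.
\end{proof}

\begin{corollary}\label{cor recognition}
Let $w\notin\{0,1\}$. Up to triangle equivalence, $\C_{w,m}$ is the only connected thin algebraic $w$-CY category whose AR quiver consists of $|w-1|m$ components of type $\Z A_\infty$ and $|w-1|\binom m2$ components of type $\Z A_\infty^\infty$.
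\end{corollary}
\begin{proof}
A component of type $\Z A_\infty$ meets infinitely many shift orbits, since $\Sigma$ preserves the distance from the mouth. So Theorem \ref{thm CY classification} applies. By Proposition \ref{prop AR quiver}, the first number forces $\Zc\cong\Zc_m$ and the second forces $k=1$.
\end{proof}

\begin{remark}
For $w\in\{-2,2,4\}$ there is a single $w$-type. For $w=-1$ the types are $(1,0)$ and $(2,0)$. So $\C_{-1}^{2,0}(\Zc_m)$ is a second family of thin $(-1)$-CY categories, with $2m$ components of type $\Z A_\infty$ and $m(2m-1)$ of type $\Z A_\infty^\infty$. The list does depend on the field: $\C_5^{2,1}(\Zc)$ is $5$-CY only in characteristic two.
\end{remark}

\subsection{The cases $w=-1$, $w=2$ and $m=1$}

\begin{corollary}\label{cor comparison}
The category $\C_{-1,m}$ is triangle equivalent to Franchini's category $\underline{\mathrm{rep}}(\Zc_m,\kappa)$, and $\C_{2,m}$ is triangle equivalent to the Igusa--Todorov category $\C_m$. For each $w\neq1$, the category $\C_{w,1}$ is triangle equivalent to $\T_w$.
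\end{corollary}
\begin{proof}
The categories $\underline{\mathrm{rep}}(\Zc_m,\kappa)$ and $\C_m$, the latter constructed over $\K[[t]]$, are stable categories of $\K$-linear Frobenius categories, so they are algebraic. By \cite[Section 10]{F} and \cite[Section 2.4]{IT}, they are thin and $w$-CY for $w=-1$ and $w=2$ respectively. By the same references, their indecomposable objects, shifts, $\Hom$-spaces and almost split triangles obey the rules of Proposition \ref{prop model}. So they are connected and have the same AR quiver as $\C_{w,m}$, and Corollary \ref{cor recognition} applies.

By \cite[Theorem 2.1]{KYZ}, $\T_w$ is the unique idempotent complete algebraic triangulated category classically generated by an object with graded endomorphism algebra $\K[t]/(t^2)$, where $\deg t=w$. Take the arc $s=(0,w)$ in $\C_{w,1}$. Proposition \ref{prop model} gives $\hom(s,\Sigma^is)=\delta_{i,0}+\delta_{i,w}$. So $s$ has the required graded endomorphism algebra; for $w=0$ this was seen in the proof of Theorem \ref{thm orbit}. Every indecomposable is a shift of $(0,1+r(w-1))$ for some $r\geq1$. Induction on $r$, using the almost split triangles, shows that all of them lie in the thick subcategory generated by $s$.
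\end{proof}

\end{document}
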